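# Information Causality Cannot Recover the Quantum Bounds on the Hardy and Cabello Nonlocal Arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hardy nonlocal argument (HNA) and the Cabello nonlocal argument (CNA) under Information Causality (IC), allowing every protocol on any number of boxes. We give a Hardy box that obeys IC and succeeds with probability 11/60, more than twice the quantum maximum. Both quantum maxima can still be exceeded when the protocols may also use arbitrary shared entanglement. For boxes with a perfect correlation we characterize IC exactly. This decides, for all sixteen patterns of local randomness, whether IC recovers the quantum value. It does so in exactly eleven patterns for the HNA and in exactly one for the CNA.

## I. Introduction

Quantum mechanics (QM) violates the Bell-CHSH inequality up to $2\sqrt2$, whereas the no-signaling (NS) condition allows 4. The arguments of Hardy [2] and Cabello [3] behave similarly. NS allows both to succeed with probability $1/2$, but their quantum maxima in any dimension are [4,5]
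$$h_Q=\tfrac12(5\sqrt5-11)=0.0901\ldots,\qquad c_Q=0.1078\ldots$$

Several principles have been tested against these numbers. Information Causality (IC) [6] bounds both probabilities by 0.2071 [7]. Macroscopic Locality (ML) [8] gives about 0.206, and Local Orthogonality (LO) [9] on two copies gives 0.177 for the HNA [10]. Following Refs. [11], Ahanj [1] repeated these maximizations numerically for every pattern of local randomness (LR). He concluded that the gap to QM is wider for the CNA, and asked whether a stronger necessary condition could close it.

For IC, those numbers come from one protocol. They are upper bounds, so they do not show that any gap exists, and stronger protocols are now known. Gachechiladze and Miklin [12] showed that IC is strictly stronger than ML in this scenario. IC can also exclude almost quantum correlations [13]. In the other direction, Pompili and Weilenmann [14] proved that some post-quantum boxes obey IC in all protocols, even with two inputs per party. Theirs is the closest earlier work. To our knowledge, it has remained open whether IC implies the bounds $h_Q$ and $c_Q$, and whether a post-quantum box can be added to the whole of QM without violating IC.

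We prove the following.

1. IC allows success $11/60>2h_Q$ in both arguments (Theorem 2).
2. For boxes with a perfect correlation, IC is equivalent to an explicit inequality (Theorem 3).
3. IC implies neither $h_Q$ nor $c_Q$ even with shared entanglement (Theorem 4). Adding ML and LO still leaves a post-quantum Hardy box (Theorem 5).
4. A gap between IC and QM exists in exactly 5 of the 16 LR patterns for the HNA, and in exactly 15 for the CNA (Theorem 6).

Section II fixes notation, Sec. III treats the principles, Sec. IV treats LR, and Sec. V concludes. The longer estimates are in Appendices A–C. Logarithms are natural.

## II. HNA and CNA under the no-signaling condition

A box is an NS distribution $P_{ab|xy}$ with binary inputs and outputs. As in Ref. [1], a *Cabello box* has $P_{00|11}=P_{10|00}=0$. Its success is $s=q_4-q_1$, where $q_4=P_{00|10}$ and $q_1=P_{01|01}$. A *Hardy box* also has $q_1=0$.

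We attach one indicator to each input, and write $\bar E=1-E$.

| Input | $1_A$ | $1_B$ | $0_A$ | $0_B$ |
|---|---|---|---|---|
| Indicator | $E_1=[a=0]$ | $E_2=[b=1]$ | $E_3=[a=1]$ | $E_4=[b=1]$ |

The conditions become
$$P(E_1\bar E_2)=P(E_3\bar E_4)=0,\qquad q_1=P(E_2\bar E_3),\qquad q_4=P(E_1\bar E_4).$$
With $m_i=P(E_i)$, the list $[m_1,m_2,m_3,m_4;q_1,q_4]$ determines the box. Local boxes have $s\le0$. The *mirror* map $E_i\leftrightarrow\bar E_{5-i}$ exchanges the parties and preserves $q_1$ and $q_4$. A box is *symmetric* if it equals its mirror image, that is, if $m_1+m_4=m_2+m_3=1$.

Every quantum box is a mixture of boxes obtained by projective measurements on pure two-qubit states [15]. These components inherit its zeros. A component with $s>0$ has an entangled state and rank-one projectors. The next bound is known in sharper form [16].

**Lemma 1.** A quantum Cabello box with $E_1=E_2$ or $E_3=E_4$ has $s\le2/27$.

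*Proof.* By mirroring, it suffices to treat a component with $E_1=E_2$ and $s>0$. Its state is $\sqrt m|11\rangle+\sqrt{1-m}|00\rangle$. Put $\alpha=P(E_3|E_2)$, $\beta=P(\bar E_4|E_1)$ and $\sigma=\alpha+\beta-1$, so that $s=m\sigma$. Put $c=(1-\alpha)(1-\beta)\le(1-\sigma)^2/4$. The remaining zero gives $m\alpha\beta=(1-m)c$. Hence $m=c/(2c+\sigma)\le(1-\sigma)^2/2$, and $s\le\sigma(1-\sigma)^2/2\le2/27$. ∎

## III. Hardy's and Cabello's nonlocality under the three principles

### A. Information Causality for all protocols

Alice holds finite random variables $R=(R_1,\dots,R_N)$, possibly correlated. The parties share finitely many copies of a box, and each uses them adaptively and in any order. Alice obtains a record $T$ of her choices and outputs. Bob receives a classical message $M$, produced from $(R,T)$ by an arbitrary channel. Asked for $R_n$, he obtains a record $G_n$, which includes $M$. IC requires
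$$\sum_n I(R_n:G_n|R_{<n})\le I(R,T:M).\tag{1}$$
This is the form used in Refs. [12,14,17]. It implies the original form [6] and holds in QM.

A box *obeys IC* if (1) holds for all protocols, in both directions of communication. It *obeys IC with entanglement* if this remains true when the parties also share any finite-dimensional quantum state and interleave quantum instruments with their uses of the boxes.

Conditioning on shared randomness can only raise the left side of (1) and lower the right side. We may therefore ignore shared randomness, and mixing with local boxes preserves IC.

The left side of (1) minus the right side equals $\sum_\mu P(M=\mu)\Delta_\mu$, where
$$\Delta_\mu=\mathbb E\Big[\ln\frac{P(T|R)}{P(R,T|\mu)}\,\Big|\,\mu\Big]-\sum_nH(R_n|R_{<n},G_n,M=\mu).\tag{2}$$

A *model* consists of a density matrix $\rho>0$ and POVMs $\{B_{b|y}\}_b$ on a finite-dimensional space $K$. Like the contraction methods of Refs. [14,18], the next theorem reduces many copies to one.

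**Theorem 1.** (a) Suppose that some distribution $\pi$ on $\{0,1\}^2$ satisfies, for both $x$ and all $u,v>0$,
$$\sum_aP(a|x)\,u^{P(E_2|a,x)}v^{P(E_4|a,x)}\le\sum_{j,k}\pi_{jk}u^jv^k.\tag{3}$$
Then IC holds from Alice to Bob.

(b) Suppose that some model satisfies, for both $x$, all $d$ and all Hermitian $d\times d$ matrices $H_{b|y}$,
$$\sum_aP(a|x)\operatorname{Tr}\exp\Big(\sum_{b,y}P(b|a,x,y)H_{b|y}\Big)\le\operatorname{Tr}\exp\Big(1\otimes\ln\rho+\sum_{b,y}H_{b|y}\otimes B_{b|y}\Big).\tag{4}$$
Then IC with entanglement holds from Alice to Bob.

*Proof.* We begin with (b). Lieb's theorem [19] states that $A\mapsto\operatorname{Tr}\exp(H+\ln A)$ is concave on positive matrices. It is homogeneous of degree one, hence superadditive. We may assume that Alice uses every box and, by continuity, that Bob's conditional quantum states are invertible.

Fix $\mu$. Let $z_i(b|y)$ be a variable response table for Bob's $i$th box. A record $g$ for question $n$ corresponds to an operator
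$$F_{n,g}(z)=\Pi_{n,g}\prod_iz_i(b_i|y_i)$$
on his quantum system. Here $\Pi_{n,g}\ge0$, and the product runs over the boxes he used. Given Alice's record $t$, the record $g$ has probability $\operatorname{Tr}\sigma_tF_{n,g}(z^t)$, where $\sigma_t$ is Bob's conditional state and $z^t_i(b|y)=P(b|a_i,x_i,y)$. Put
$$L_r(z)=\sum_{n,g}F_{n,g}(z)\ln P(r_n|r_{<n},G_n=g),$$
approximating the conditional distributions by strictly positive ones if necessary. This is affine in each $z_i$.

A hat will mean that each $z_i(b|y)$ is replaced by $B_{b|y}$, acting on an $i$th copy of $K$. For each $n$ the $\hat F_{n,g}$ form a POVM, because they describe Bob's strategy run on these copies. With $\sigma$ Bob's initial state, define
$$Z_r=\operatorname{Tr}\exp\Big(\ln\sigma+\sum_i\ln\rho_i+\hat L_r\Big).$$

*Bob's side.* By the operator Jensen inequality, the $n$th term of $\hat L_r$ is at most $\ln\sum_gP(r_n|r_{<n},g)\hat F_{n,g}$. The operators inside this logarithm sum to the identity over $r_n$. Summing over $r_N$, then $r_{N-1}$, and so on, superadditivity gives $\sum_rZ_r\le1$.

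*Alice's side.* Fix $r$ and update the expression for $Z_r$ as she proceeds.

- When she uses box $i$, delete the $i$th copy of $K$ and substitute $z^t_i$ for its POVMs. By (4), the expected value does not increase.
- When she uses a quantum instrument, replace $\sigma$ by Bob's new conditional state. These states average to $\sigma$, so by concavity the expected value does not increase.

The final value is $\operatorname{Tr}\exp(\ln\sigma_t+L_r(z^t))$. By the Gibbs variational principle it is at least $e^{\ell(r,t)}$, where $\ell(r,t)=\operatorname{Tr}\sigma_tL_r(z^t)$.

Together the two sides give $\sum_{r,t}P(t|r)e^{\ell(r,t)}\le1$. The mean of $\ell$ given $\mu$ is minus the entropy sum in (2). Jensen's inequality now gives $\Delta_\mu\le0$.

For (a), take $\rho=\operatorname{diag}\pi$ on the support of $\pi$, with the two POVMs reading $j$ and $k$. Then (3) is (4) for $d=1$. Without entanglement every matrix above is diagonal, so $d=1$ suffices. ∎

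We verify these conditions through the usual duality between exponential and entropic inequalities [20]. Fix $x$ and write $p_a=P(a|x)$. A *lift* of positive definite $d\times d$ matrices $X_0,X_1$ is an operator $\tau\ge0$ on $\mathbb C^d\otimes K$ with
$$\operatorname{Tr}_K(\tau B_{b|y})=\sum_aP_{ab|xy}X_a\quad\text{for all }b,y.$$
Its *excess* is
$$\mathcal E=\operatorname{Tr}\tau(\ln\tau-\ln\rho)-\sum_ap_a\operatorname{Tr}X_a\ln X_a.$$

**Lemma 2.** If every such pair has a lift with $\mathcal E\le0$, then (4) holds for this $x$ and $d$.

*Proof.* Write the left side of (4) as $Z=\sum_ap_a\operatorname{Tr}e^{H_a}$, and lift $X_a=e^{H_a}/Z$. The Gibbs principle with trial state $\tau$ bounds the logarithm of the right side below by $\ln Z-\mathcal E$. ∎

**Theorem 2.** The Hardy box
$$P_H=\big[\tfrac4{15},\tfrac25,\tfrac35,\tfrac{11}{15};\,0,\tfrac{11}{60}\big]$$
obeys IC.

*Proof.* Appendix A verifies (3). The box is symmetric, so both directions follow. ∎

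The IC maximum of either argument therefore lies between $0.1833$ and $(\sqrt2-1)/2\approx0.2071$. In particular, no IC protocol on copies of a box can match the LO bound 0.177 of Ref. [10].

### B. An exact condition for boxes with a perfect correlation

**Theorem 3.** Suppose that Alice's outcome for an input $x^*$ reproduces one of Bob's indicators $E_2,E_4$. Let $\pi$ be the joint law of this copy and Bob's other indicator, ordered as $(E_2,E_4)$. Then IC holds from Alice to Bob if and only if (3) holds with this $\pi$.

*Proof.* Sufficiency is Theorem 1. For necessity we use one box and a rarely sent message, a device from Ref. [17]. Say that $E_2$ is reproduced; the other case is the same with the names exchanged.

Fix $x,u,v$. Let $R_1,R_2$ be independent uniform bits. Alice inputs $x$ if $R=(1,1)$, and $x^*$ otherwise. Bob measures $j=E_2$ for question 1 and $k=E_4$ for question 2. For small $\delta,\gamma>0$, define distributions $f(r_1|j)$ and $g(r_2|r_1,k)$ by
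$$f(1|j)=\delta u^j,\qquad g(1|0,k)=\tfrac12,\qquad g(1|1,k)=\gamma v^k.$$
Put
$$\ln w(r,a)=\mathbb E[\ln f(r_1|j)\,|\,r,a]+\mathbb E[\ln g(r_2|r_1,k)\,|\,r,a],\qquad Z=\sum_{r,a}P(a|r)w(r,a).$$

Let $\Lambda$ be the left side of (3). The contributions to $Z$ from $r_1=0$, from $r=(1,0)$ and from $r=(1,1)$ are respectively
$$1-\delta\sum\pi_{jk}u^j,\qquad\delta\sum\pi_{jk}u^j(1-\gamma v^k)+O(\gamma^2),\qquad\delta\gamma\Lambda.$$
If (3) fails, then $Z>1$ for small $\gamma$.

Send $M=1$ with probability $\epsilon w(r,a)$, and $M=0$ otherwise. Then $P(r,a|M=1)=P(a|r)w(r,a)/Z$. Bounding the entropies in (2) by cross entropies with $f$ and $g$ gives $\Delta_1\ge\ln Z$. Bounding each by $\ln2$ gives
$$\Delta_0\ge-D\big(P(r,a|M=0)\,\|\,P(r,a)\big)=-O(\epsilon^2).$$
Since $P(M=1)=\epsilon Z/4$, inequality (1) fails for small $\epsilon$. ∎

**Corollary.** Let a box obey IC. If it is a Hardy box with $E_i=E_{i+1}$ for some $i$, or a Cabello box with both $E_1=E_2$ and $E_3=E_4$, then $s=0$.

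*Proof.* For a Hardy box with $E_2=E_3$ or $E_3=E_4$, we have $\pi_{10}=0$. Setting $v=1/u$ and letting $u\to\infty$ in (3) gives $P(E_1E_2)\le P(E_1E_4)$, so $q_4=0$. The case $E_1=E_2$ follows by mirroring.

For the Cabello box, take $\pi$ to be the law of $(E_2,E_3)$. If $m_1=0$, then $q_1=q_4=0$. Otherwise, letting $u\to\infty$ gives $m_1v^{P(E_4|E_1)}\le q_1+(m_1-q_1)v$. Equality holds at $v=1$, so the derivatives agree there, and $q_4=q_1$. ∎

For quantum boxes, the vanishing of nonlocality on such faces is known [16,21].

### C. Shared entanglement

A *vector model* of a box $P'$ has the following parts.

- A unit vector $\psi$ in a finite-dimensional space $K$.
- Projective measurements $B_{b|y}$, whose projectors $E_2,E_4$ satisfy $\ker E_2+\operatorname{ran}E_4=K$.
- Decompositions $\psi=v_{0|x}+v_{1|x}$ with $\langle v_{a|x},B_{b|y}v_{a'|x}\rangle=\delta_{aa'}P'_{ab|xy}$.

This is a one-sided version of an almost quantum representation [22]. The following is proved in Appendix B.

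**Proposition.** Work either with Hardy boxes or with Cabello boxes. Let $P_Q$ be a two-qubit component with $s>0$, in which neither $E_1=E_2$ nor $E_3=E_4$. Let $P'$ be symmetric and have a vector model. Let $L$ be the uniform mixture of the deterministic boxes of the class. Then, for every $\theta\in(0,1)$ and all sufficiently small $\epsilon>0$, the box
$$(1-\epsilon)P_Q+\epsilon\big[(1-\theta)P'+\theta L\big]\tag{5}$$
obeys IC with entanglement.

**Theorem 4.** Some Hardy box with $s>h_Q$ obeys IC with entanglement. So does some Cabello box with $s>c_Q$.

*Proof.* Let $P_Q$ be a two-qubit component attaining the quantum maximum. It meets the hypothesis by Lemma 1, since $h_Q>2/27$. It remains to find $P'$ with larger success and to take $\theta$ small.

Let $K$ have orthonormal basis $f_0,\dots,f_4$. Let $E_2$ project onto $\operatorname{span}\{f_0,f_2,f_4\}$, and $\bar E_4$ onto $\operatorname{span}\{f_1+\kappa f_2,\ f_3+\kappa'f_4\}$. The vectors $e_1,e_3$ represent Alice's outcomes $E_1=1$ and $E_3=1$. All vectors below are to be divided by $\|\psi\|$.

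| | $\psi$ | $e_1$ | $e_3$ | $\kappa,\ \kappa'$ |
|---|---|---|---|---|
| HNA | $(22,22,0,0,0)$ | $(11,0,8,0,\sqrt{57})$ | $22f_0$ | $1,\ \sqrt{56}$ |
| CNA | $(45,45,15,0,0)$ | $(17,0,24,0,\sqrt{260})$ | $45f_0$ | $2,\ 18$ |

The ranges of $E_2$ and $\bar E_4$ meet only in zero, which gives the spanning condition. We also need $\langle e,Be\rangle=\langle e,B\psi\rangle$ for $B=1,E_2,\bar E_4$. For $e_3$ this holds because $f_0$ is a common eigenvector. For $e_1$, both sides equal $242,242,88$ in the first row and $1125,1125,720$ in the second. The resulting symmetric boxes are
$$\big[\tfrac14,\tfrac12,\tfrac12,\tfrac34;0,\tfrac1{11}\big],\qquad\big[\tfrac5{19},\tfrac{10}{19},\tfrac9{19},\tfrac{14}{19};\tfrac1{19},\tfrac{16}{95}\big].$$
Their successes are $1/11>h_Q$ and $11/95>c_Q$. ∎

### D. Macroscopic Locality and Local Orthogonality

A box is *almost quantum* if it arises from a vector $\psi$ and projectors such that Alice's commute with Bob's when applied to $\psi$. These boxes form a convex set, and they obey ML and LO for any number of copies [22].

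**Theorem 5.** There is a non-quantum Hardy box that obeys ML, LO, and IC with entanglement.

*Proof.* For a quantum Hardy box, put $e_i=E_i\psi$, $w=E_1\bar E_4\psi$, and
$$(g_1,\dots,g_5)=(e_1-w,\ e_3-e_2+w,\ \psi-e_4-w,\ e_1-e_2,\ e_3-e_4).$$
The zeros give $E_{i+1}e_i=e_i$. Hence $\langle e_i,e_j\rangle=m_i$ for $i\le j$, except that $\langle e_1,e_4\rangle=m_1-s$. Also $w$ has inner product $s$ with each of $w,\psi,e_1,e_2$, and is orthogonal to $e_3,e_4$. So $w\perp g_i$, and the $g_i$ have Gram matrix
$$\Gamma=sA+\operatorname{diag}(m_1-s,\ m_3-m_2-s,\ 1-m_4-s,\ m_2-m_1,\ m_4-m_3),$$
where $A$ is the adjacency matrix of the 5-cycle.

For the symmetric box $P'=\frac1{35}[7,13,22,28;0,3]$, we get $\Gamma/s=A+\operatorname{diag}(\frac43,2,\frac43,2,2)$. This matrix annihilates $\zeta=(-3,3,-3,1,1)$. Deleting index 2 leaves a positive definite matrix. Thus $\Gamma\ge0$ has rank four.

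Choose vectors $w,g_i$ with these inner products. They span five dimensions. Set $\psi=w+g_1+g_2+g_3-g_4-g_5$. Let $E_1,E_2,\bar E_3,\bar E_4$ project onto the spans of
$$\{w,g_1\},\quad\{w+g_1,g_4\},\quad\{w+g_3,g_5\},\quad\{w,g_3\}.$$
Applied to $\psi$ in either order, the products $E_1E_2$, $E_2\bar E_3$, $\bar E_3\bar E_4$, $E_1\bar E_4$ give $w+g_1$, $0$, $w+g_3$, $w$. So $P'$ is almost quantum. This is also a vector model, since $w,g_1,g_3,g_4$ are independent.

If $P'$ were quantum, each two-qubit component would satisfy $\Gamma\zeta=0$. Together with $\operatorname{Tr}\Gamma+3s=1$, this forces the component to equal $P'$. But two qubits cannot contain five independent vectors. So $P'$ is not quantum.

Choose an affine function $f$ that is positive on all quantum Hardy boxes and negative at $P'$. Let $c>0$ be the maximum of $s/f$ over quantum Hardy boxes. On these boxes $cf-s\ge0$, with equality at some component $P_Q$, which has $s>0$. By the Corollary, $P_Q$ meets the hypothesis of the Proposition. For small $\theta$, the almost quantum box (5) has $cf-s<0$, so it is not quantum. ∎

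## IV. The setting of local randomness

An input is locally random if its two outcomes are equally likely, that is, if the corresponding $m_i$ equals $1/2$. For each set of such inputs we maximize $s$, once over quantum boxes and once over boxes obeying IC.

**Theorem 6.** For the HNA the two maxima agree exactly when at least two inputs are required to be locally random. For the CNA they agree exactly when all four are. The bounds in Table I hold.

**Table I.** Cases are numbered as in Ref. [1]. The quantum bounds cover all dimensions, and the IC entries cover all protocols.

| Cases | Locally random inputs | HNA, QM | HNA, IC | CNA, QM | CNA, IC |
|---|---|---|---|---|---|
| 1 | all four | 0 | 0 | 0 | 0 |
| 2–5 | any three | 0 | 0 | $\le2/27$ | $\ge1/12$ |
| 8, 9 | $1_A1_B$; $0_A0_B$ | 0 | 0 | $\le2/27$ | $\ge1/12$ |
| 6, 7, 11 | $0_A1_A$; $0_B1_B$; $1_A0_B$ | 0 | 0 | $\le c_Q$ | $\ge1/8$ |
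| 10 | $0_A1_B$ | 0 | 0 | $\le c_Q$ | $\ge11/72$ |
| 13, 14 | $1_A$; $0_B$ | $\le h_Q$ | $\ge1/8$ | $\le c_Q$ | $\ge1/8$ |
| 12, 15 | $0_A$; $1_B$ | $\le h_Q$ | $\ge11/72$ | $\le c_Q$ | $\ge11/72$ |
| 16 | none | $h_Q$ | $\ge11/60$ | $c_Q$ | $\ge11/60$ |

*Proof.* Write $D_{E_1E_2E_3E_4}$ for a deterministic box.

*Zero entries.* A Hardy box has $m_1\le m_2\le m_3\le m_4$. If two marginals equal $1/2$, then two consecutive ones agree, so $E_i=E_{i+1}$ for some $i$. A Cabello box with four uniform marginals has $E_1=E_2$ and $E_3=E_4$. The Corollary gives $s=0$ in both cases, and $\frac12(D_{0000}+D_{1111})$ attains this value.

*Cases 2–5, 8, 9.* Here $m_1=m_2$ or $m_3=m_4$, so Lemma 1 applies. Appendix A shows that the boxes
$$\big[\tfrac12,\tfrac12,\tfrac12,\tfrac58;\tfrac16,\tfrac14\big],\qquad\big[\tfrac12,\tfrac12,\tfrac38,\tfrac12;\tfrac14,\tfrac13\big]\tag{6}$$
obey IC. Both have $s=1/12$. With their mirror images they cover these cases.

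*Remaining cases.* Use $P_H$, the following mixtures, and their mirror images. The first two mixtures are Hardy boxes.

| Box | Uniform marginals | $s$ |
|---|---|---|
| $(15P_H+7D_{1111})/22$ | $m_1$ | $1/8$ |
| $(5P_H+D_{1111})/6$ | $m_2$ | $11/72$ |
| $(15P_H+7D_{1100})/22$ | $m_1,m_4$ | $1/8$ |
| $(15P_H+2D_{1111}+5D_{1100})/22$ | $m_1,m_3$ | $1/8$ |
| $(5P_H+D_{1100})/6$ | $m_2,m_3$ | $11/72$ |

∎

## V. Conclusion

No necessary condition derived from (1) can yield the quantum bound on either argument, even if entanglement is used in the derivation. The comparison proposed in Ref. [1] holds in an exact form: IC leaves a gap in fifteen LR patterns for the CNA and in five for the HNA. The other IC gaps reported there close under the protocol of Theorem 3.

We have not found the exact IC maximum, which lies between 0.1833 and about 0.206 [10,12]. The excess over QM in Theorem 4 is positive, but we have not estimated its size. It also remains open whether (3) is necessary for boxes without a perfect correlation.

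## Appendix A

**The box $P_H$.** Let $\pi$ be the product of Bob's marginals. We apply Lemma 2 with $d=1$. After normalization, the numbers $p_aX_a$ form a distribution $(t,1-t)$. As the lift we take the product distribution with the required marginals. Write $\phi(t)$ for minus the excess, and $D$ for binary relative entropy. We must show $\phi\ge0$.

For input $0_A$, let $t$ be the weight of $\bar E_3$. Then
$$\phi(t)=D(t\|\tfrac25)-D(\tfrac{2t}3\|\tfrac4{15})-D(\tfrac{2(1-t)}3\|\tfrac25),\qquad t(1-t)\phi''=\frac{(1-2t)^2}{(3-2t)(1+2t)}.$$
So $\phi$ is convex. It vanishes with its derivative at $2/5$, hence $\phi\ge0$.

For input $1_A$, let $t$ be the weight of $E_1$. Then
$$\phi(t)=D(t\|\tfrac4{15})-D(\tfrac{2+9t}{11}\|\tfrac25)-D(\tfrac{20+101t}{176}\|\tfrac4{15}),$$
$$t(1-t)\phi''=\frac2{2+9t}-\frac{101^2}{176}\Big(\frac{t(1-t)}{20+101t}+\frac{t(1-t)}{156-101t}\Big).$$
The right side is convex, because $t(1-t)/(\alpha t+\beta(1-t))$ is concave for $\alpha,\beta>0$. It is positive at $4/15$, negative at $1/2$ and positive at $8/9$. So $\phi$ is convex, then concave, then convex.

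The first convex piece contains $4/15$, where $\phi=\phi'=0$. Thus $\phi\ge0$ on that piece. The last piece contains $8/9$, where, to within $10^{-4}$,
$$\phi=0.86052-0.57479-0.27892=0.0068,$$
$$\phi'=\ln22-\tfrac9{11}\ln15-\tfrac{101}{176}\ln\tfrac{2717}{596}=0.0048.$$
This tangent line is positive on $[0,1]$, so $\phi>0$ on the last piece. On the concave piece, $\phi$ is at least the smaller of its endpoint values. Hence $\phi\ge0$ everywhere.

**The boxes (6).** Both boxes and both directions have the same form. Each party can measure a common fair bit $X=E_1=E_2$. The sender's other event $Y$ and the receiver's other event $V$ are $E_3$ and $\bar E_4$, in some order. They are exclusive, and
$$P(Y)=\tfrac k8,\quad P(V)=\tfrac n8,\quad\{k,n\}=\{3,4\},\quad P(X|Y)=P(X|V)=\tfrac23.$$

Take $\pi$ to be the law of $(X,V)$. Relabeling outcomes does not affect (3). For the input $X$, (3) is Jensen's inequality. For the input $Y$, put $\ell=(1+2u)/3$ and $z=u^{2/3}/\ell\in(0,1]$. Multiplied by 8, (3) reads
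$$kz\ell+(n+1)\big[(z\ell)^{n-1}v^n\big]^{1/(n+1)}\le2+(k-1)\ell+n\ell v.$$
By AM–GM, the second term is at most $n\ell v+z^{n-1}/\ell$. It remains to show $(\ell-1)^2\le1-z^{n-1}+k\ell^2(1-z)$. Since $k,n\ge3$, it is enough to prove
$$(\ell-1)^2\le(1-z)(1+z+3\ell^2).\tag{7}$$

This is trivial at $u=1$. For $u=\xi^3\ne1$,
$$\frac{(\ell-1)^2}{\ell(1-z)}=\ell+1+\xi^2+\frac{3\xi^2}{2\xi+1}\le\ell+\frac43+\frac53z\ell.$$
Here we used $z\ell=\xi^2$ and $(2\xi+1)(1+2\xi^2)-9\xi^2=(\xi-1)^2(4\xi+1)$. Finally,
$$\big(2-\tfrac53z\big)\ell+\frac{1+z}\ell\ge2\sqrt{\big(2-\tfrac53z\big)(1+z)}\ge2\sqrt{\tfrac23}>\tfrac43,$$
which proves (7).

## Appendix B

We prove the Proposition. Constants $c,C>0$ may depend on the boxes, but never on $d$ or on the $X_a$. Fix an input, and put
$$X=\sum_ap_aX_a,\qquad\chi_p=\sum_ap_a\operatorname{Tr}X_a\ln X_a-\operatorname{Tr}X\ln X,\qquad h=\|\sqrt{X_0}-\sqrt{X_1}\|_2^2.$$
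The excess, $\chi_p$ and $h$ are homogeneous of degree one, so in each estimate we may take $\operatorname{Tr}X=1$. With $\omega=\bigoplus_ap_aX_a$ and $\omega_0=\bigoplus_ap_aX$, we then have
$$\chi_p=D(\omega\|\omega_0),\qquad\mathcal E=D(\tau\|X\otimes\rho)-\chi_p.$$

The distance $\eta=\|\sqrt\omega-\sqrt{\omega_0}\|_2$ satisfies $p_0p_1h\le\eta^2\le2p_0p_1h$. The first bound holds because the mean minimizes mean square distance. The second follows from $\sqrt X\ge\sum_ap_a\sqrt{X_a}$. We also use the Araki–Yamagami inequality [23],
$$\big\||S|-|S'|\big\|_2\le\sqrt2\,\|S-S'\|_2.\tag{8}$$

For a mixture of boxes, take the weighted direct sums of their models and of their lifts. The excess is then the weighted average of the excesses.

**Step 1: $P_Q$ has lifts with $\mathcal E\le-ch$.** Take Bob's qubit as the model, with conditional states $\rho_a$. Given $E_1=1$, his state is the eigenstate $E_2=1$. If the other conditional state were orthogonal to it, we would have $E_1=E_2$. The same reasoning applies to the other input and the other direction. So $\rho_0$ and $\rho_1$ have trace distance $\lambda_0<1$.

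Let $\mathcal N$ be the channel $a\mapsto\rho_a$, and take $\tau=(\mathrm{id}\otimes\mathcal N)\omega$. The universal recovery theorem [24], with its stabilization property, gives a channel $\mathcal R$ with $\mathcal{RN}(p)=p$ such that
$$D(\omega\|\omega_0)-D(\tau\|X\otimes\rho)\ge-2\ln F(\omega,\mathcal T\omega),\qquad\mathcal T=\mathrm{id}\otimes\mathcal{RN}.$$
Here $F(\alpha,\alpha')=\|\sqrt\alpha\sqrt{\alpha'}\|_1$. Thus $\mathcal E\le-\beta(\omega,\mathcal T\omega)^2$, where $\beta=\sqrt{2-2F}$ is the Bures metric.

The map $\mathcal{RN}$ is a channel on one classical bit and fixes $p$. So $\mathcal T\omega=\lambda\omega+(1-\lambda)\omega_0$ with $|\lambda|\le\lambda_0$. Contractivity of $\beta$ and concavity of $F$ give
$$\beta(\omega,\omega_0)\le\beta(\omega,\mathcal T^2\omega)+\beta(\mathcal T^2\omega,\omega_0)\le2\beta(\omega,\mathcal T\omega)+\lambda_0\beta(\omega,\omega_0).$$
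Since $\beta(\omega,\omega_0)=\min_U\|U\sqrt\omega-\sqrt{\omega_0}\|_2$ over unitaries, (8) gives $\eta^2\le2\beta(\omega,\omega_0)^2$. Therefore $\mathcal E\le-(1-\lambda_0)^2\eta^2/8$.

**Step 2: a decomposition of $P''=(1-\theta)P'+\theta L$.** Complete $\psi$ to a basis of $K$ with unit vectors $\varphi_j$ from $\ker E_2$ or from $\operatorname{ran}E_4$. To each attach a product box in which Bob measures $\varphi_j$. Alice outputs $(E_1,E_3)=(0,0)$ in the first case and $(0,1)$ in the second. Let $L_0$ be the uniform mixture of these boxes, and put
$$L_1=\tfrac12(D_{0111}+D_{1111}),\qquad L_3=\tfrac12(D_{0001}+D_{0011}).$$
All three are local Hardy boxes. So for small $\nu>0$, $\theta L-\nu(L_0+L_1+L_3)$ is a nonnegative combination of deterministic boxes.

Let $\tilde P$ be $(1-\theta)P'+\nu L_0$, normalized. Form a square matrix $V_{a|x}$ with first column $v_{a|x}$. Its other columns are $\varphi_j$ if the attached output for $x$ is $a$, and zero otherwise. Scale each column by the square root of its weight in $\tilde P$. The sum $V_{0|x}+V_{1|x}$ is invertible and independent of $x$. After right multiplication by a common unitary,
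$$\sum_aV_{a|x}=\sqrt\rho>0,\qquad\operatorname{Tr}(V_{a|x}^\dagger B_{b|y}V_{a'|x})=\delta_{aa'}\tilde P_{ab|xy}.\tag{9}$$

**Step 3: $P''$ has lifts with $\mathcal E\le Ch$.** Let $p$ now be the marginal of $\tilde P$, and put $W=\sum_a\sqrt{X_a}\otimes V_{a|x}$. By (9), $\tau=WW^\dagger$ is a lift for $\tilde P$. Moreover,
$$\tau\le2\sum_aX_a\otimes V_{a|x}V_{a|x}^\dagger\le C\,X\otimes\rho,\qquad W-\sqrt{X\otimes\rho}=\sum_a(\sqrt{X_a}-\sqrt X)\otimes V_{a|x}.$$
The $V_{a|x}$ are orthogonal with squared norms $p_a$, so the last operator has norm $\eta$.

Let $N$ be the seminorm of Appendix C. The same orthogonality, with $\ln_+(\alpha\alpha')\le\ln_+\alpha+\ln_+\alpha'$, gives
$$N_{X\otimes\rho}(W)^2\le N_{\omega_0}(\sqrt\omega)^2+\eta^2\ln\big(\|\rho\|\,\|\rho^{-1}\|\big).$$
Apply Lemma 3 to both sides, noting that $\omega\le C\omega_0$. This gives $\sqrt{D(\tau\|X\otimes\rho)}\le\sqrt{\chi_p}+C\eta$. So this lift has excess at most $C(\sqrt{\chi_ph}+h)$.

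The other pieces of $P''$ have one-dimensional models. Their excess is zero when Alice's output is deterministic. For each input, one of $L_1,L_3$ has a uniform output, and its excess is $-\chi_{(1/2,1/2)}$. This is at most $-\chi_p/2$, because $\chi_p$ is nonnegative and concave in $p$. Altogether $P''$ has
$$\mathcal E\le C(\sqrt{\chi_ph}+h)-\tfrac\nu2\chi_p\le C'h.$$
By symmetry the same holds in the other direction.

The box (5) therefore has $\mathcal E\le[\epsilon C'-(1-\epsilon)c]h\le0$ for small $\epsilon$, uniformly in $d$. Lemma 2 and Theorem 1(b) finish the proof. ∎

## Appendix C

For a density matrix $\Omega>0$ with eigenvalues $b_i$ and eigenvectors $|i\rangle$, define
$$N_\Omega(W)^2=\sum_{i,j}|\langle i|W|j\rangle|^2\ln_+(b_j/b_i),\qquad\ln_+=\max(\ln,0).$$
Subtracting $\sqrt\Omega$ from $W$ does not change this quantity.

**Lemma 3.** Let $WW^\dagger$ be a density matrix with $WW^\dagger\le\kappa\Omega$, and put $\eta=\|W-\sqrt\Omega\|_2$. Then
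$$\Big|\sqrt{D(WW^\dagger\|\Omega)}-N_\Omega(W)\Big|\le C\eta,$$
where $C$ depends only on $\kappa$.

*Proof.* Take a singular value decomposition $W=\sum_k\sqrt{a_k}|\alpha_k\rangle\langle\alpha'_k|$. By (8),
$$\sum_{i,k}|\langle i|\alpha_k\rangle|^2(\sqrt{a_k}-\sqrt{b_i})^2\le2\eta^2,\tag{10}$$
and the same holds with $\alpha'_k$. Compare
$$D=\sum_{i,k}|\langle i|\alpha_k\rangle|^2\Big(a_k\ln\frac{a_k}{b_i}-a_k+b_i\Big)\quad\text{with}\quad J^2=\sum_{i,k}|\langle i|\alpha_k\rangle|^2a_k\ln_+\frac{a_k}{4b_i}.$$
The function $t\ln t-t+1-t\ln_+(t/4)$ vanishes to second order at 1 and grows linearly. Its modulus is therefore at most $C(\sqrt t-1)^2$ for $t\ge0$. By (10), $|D-J^2|\le C\eta^2$.

Let $\Pi_t$ project onto the eigenvalues of $\Omega$ below $t$. Let $\Theta_t$ project onto the eigenvalues of $W^\dagger W$ that are at least $4t$. For a family of operators, define the norm $[S_t]^2=\int_0^\infty\|S_t\|_2^2\,dt/t$. Then
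$$J=[\Pi_tW\Theta_t],\qquad N:=N_\Omega(W)=[\Pi_tW\Pi_t^\perp].$$
The quantity $N'=[\Pi_tW\Pi_{16t}^\perp]$ satisfies $0\le N^2-N'^2\le\eta^2\ln16$.

The hypothesis gives $\|\Pi_tW\|_\infty^2\le\kappa t$. Inserting $\Pi_t+\Pi_t^\perp$ or $\Theta_t+\Theta_t^\perp$ after $W$ therefore yields
$$J\le N+\Big(\kappa\!\int\!\|\Pi_t\Theta_t\|_2^2\,dt\Big)^{1/2},\qquad N'\le J+\Big(\kappa\!\int\!\|\Theta_t^\perp\Pi_{16t}^\perp\|_2^2\,dt\Big)^{1/2}.$$
The two integrals equal
$$\sum_{i,k}|\langle i|\alpha'_k\rangle|^2\big(\tfrac{a_k}4-b_i\big)_+\qquad\text{and}\qquad\sum_{i,k}|\langle i|\alpha'_k\rangle|^2\big(\tfrac{b_i}{16}-\tfrac{a_k}4\big)_+.$$
Each positive part is at most $(\sqrt{a_k}-\sqrt{b_i})^2$, so each integral is at most $2\eta^2$ by (10). Hence $|J-N|\le C\eta$, and the lemma follows. ∎

## References

[1] A. Ahanj, arXiv:1701.06052.

[2] L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

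[3] A. Cabello, Phys. Rev. A **65**, 032108 (2002).

[4] R. Rabelo, L. Y. Zhi and V. Scarani, Phys. Rev. Lett. **109**, 180401 (2012).

[5] A. Rai, M. Pivoluska, M. Plesch, S. Sasmal, M. Banik and S. Ghosh, arXiv:2103.09919.

[6] M. Pawłowski et al., Nature **461**, 1101 (2009).

[7] A. Ahanj, S. Kunkri, A. Rai, R. Rahaman and P. S. Joag, arXiv:0912.2232.

[8] M. Navascués and H. Wunderlich, Proc. R. Soc. A **466**, 881 (2010).

[9] T. Fritz et al., Nat. Commun. **4**, 2263 (2013).

[10] S. Das, M. Banik, M. R. Gazi, A. Rai and S. Kunkri, arXiv:1311.3710.

[11] M. R. Gazi, A. Rai, S. Kunkri and R. Rahaman, J. Phys. A **43**, 452001 (2010); G. Zoka and A. Ahanj, arXiv:1510.06768.

[12] M. Gachechiladze and N. Miklin, arXiv:2609.10508. See also P. Jain, M. Gachechiladze and N. Miklin, Phys. Rev. Lett. **133**, 160201 (2024).

[13] A. Das Bhowmik and M. Banik, arXiv:2610.41444; A. Chaturvedi and M. Pawłowski, arXiv:2611.21371.

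[14] M. Pompili and M. Weilenmann, arXiv:2610.06604.

[15] Ll. Masanes, arXiv:quant-ph/0512100.

[16] K.-S. Chen et al., arXiv:2207.13850.

[17] M. Pompili and C. Budroni, arXiv:2610.32783.

[18] S. Beigi and A. Gohari, IEEE Trans. Inf. Theory **61**, 5185 (2015).

[19] E. H. Lieb, Adv. Math. **11**, 267 (1973).

[20] E. A. Carlen and D. Cordero-Erausquin, Geom. Funct. Anal. **19**, 373 (2009); M. Berta, D. Sutter and M. Walter, Commun. Math. Phys. **401**, 1807 (2023).

[21] A. Rai, C. Duarte, S. Brito and R. Chaves, arXiv:1812.06057.

[22] M. Navascués, Y. Guryanova, M. J. Hoban and A. Acín, Nat. Commun. **6**, 6288 (2015).

[23] H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).

[24] M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, Ann. Henri Poincaré **19**, 2955 (2018).
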